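# On a Multidimensional Stochastic Representation Theorem for Meyer-measurable Processes and its Applications in Singular Stochastic Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The representation theorem of Bank and El Karoui encodes a scalar process in a signal whose running supremum solves a singular control problem. We prove such a theorem in every dimension. The generator is the gradient of a strictly convex random function with arbitrary interaction between the coordinates. As in the scalar theorem of Bank and Besslich, information is described by a Meyer-σ-field and the measure on the time axis may have atoms. The signal becomes a vector of thresholds, each depending on the other coordinates. Although these thresholds are only known to be semicontinuous, their coupled running supremum has exactly one solution. This characterizes the optimal control of multidimensional monotone follower problems by a Skorokhod problem, without any Markov, semimartingale or ellipticity assumption. It also gives a pathwise rule which recovers the optimal control from the signal.

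**Keywords:** Representation theorem, Meyer-σ-fields, divided stopping times, irreversible investment, Skorokhod problem.

## 1 Introduction

The subject of this paper is a vector-valued form of the representation problem of Bank and El Karoui (2004). We are given an $\mathbb R^d$-valued process $X$ which is measurable for a Meyer-σ-field $\Lambda$, a random measure $\mu$ on the time axis, and the gradient $g$ of a strictly convex random function. We construct thresholds $L^i_t(c)$, where $L^i$ depends only on the coordinates $c^j$ with $j\ne i$, such that the system

$$C^i_t=\xi^i\vee\sup_{v\in[S,t]}L^i_v(C_v),\qquad i=1,\dots,d,\tag{1}$$

has exactly one $\Lambda$-measurable solution for each $\Lambda$-stopping time $S$ and initial value $\xi$, and such that

$$X^i_S=\mathbb E\Big[\int_{[S,\infty)}g^i_t\Big(\xi\vee\sup_{v\in[S,t]}L_v(C_v)\Big)\mu(dt)\,\Big|\,\mathcal F^\Lambda_S\Big]\quad\text{if and only if}\quad \xi^i\le L^i_S(\xi).\tag{2}$$

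Together with an integrability condition, and the requirement that $X^i_S$ be smaller than this expectation otherwise, these properties determine $L$.

For $d=1$ the threshold does not depend on the state, and (1) is an explicit formula. This case is due to Bank and El Karoui (2004) for optional processes and atomless $\mu$, and to Bank and Besslich (2018a) for Meyer-σ-fields and general $\mu$. He, Tan and Zou (2023) add a mean-field interaction. The scalar theorem solves singular control problems without Markovian structure; see Bank and Riedel (2001), Riedel and Su (2011) and Bank and Besslich (2018b). It does not apply to a firm with two interacting capital goods.

For several goods, Eberly and Van Mieghem (1997) show in discrete time that optimal policies are given by thresholds which depend on the other stocks. In continuous time, Li and Žitković (2015) prove existence and first-order conditions in great generality. Such conditions involve the future of the control and do not yet give a feedback rule. Descriptions by reflection at a free boundary are known for particular classes of diffusions; see Soner and Shreve (1989), Chiarolla and Haussmann (1994), Williams, Chow and Menaldi (1994), Kruk (2000), and Dianetti and Ferrari (2023), who also survey this characterization problem. To our knowledge, there has been no such description for general non-Markovian data when $d\ge2$.

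The main difficulty is uniqueness in (1). The scalar theory rests on a family of stopping problems with ordered solutions, and this order is lost when goods interact. The thresholds are not known to be continuous, so neither a contraction argument nor the theory of oblique reflection applies. There is also no Itô formula for the value function.

We replace these tools by an estimate for the cost of waiting (Proposition 5.6). It bounds this cost by the distance of the state to the thresholds, integrated against one fixed random measure. Two observations lead to it. First, optimal controls satisfy a pathwise inequality which confines them over short periods. Second, on such a period a Snell envelope fits between $X$ and the gradient of the value function, and it can take the place of the irregular process $X$.

Section 2 contains the framework and the main theorem, and Section 3 the applications. Section 4 proves that solutions are maximal, and Section 5 constructs one. Auxiliary results are proved in the appendix.

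## 2 A Multidimensional Representation Problem

Fix a filtered probability space satisfying the usual conditions. Let $\Lambda$ be a $\mathbb P$-complete Meyer-σ-field, that is, a σ-field generated by càdlàg processes which lies between the predictable and the optional one.

### 2.1 Meyer-σ-fields

A random time $S$ is a $\Lambda$-stopping time if $\{(\omega,t):S(\omega)\le t\}\in\Lambda$. The σ-field $\mathcal F^\Lambda_S$ is generated by the values at $S$ of $\Lambda$-measurable processes. A process is of class $(D^\Lambda)$ if its values at $\Lambda$-stopping times are uniformly integrable.

The section and projection theorems hold for $\Lambda$ (Lenglart, 1980). We also use two results of El Karoui (1981, 2.26–2.29), which are reviewed in Bank and Besslich (2018c).

**(E1)** Let $P(S)$ be a uniformly integrable family of $\mathcal F^\Lambda_S$-measurable variables, indexed by all $\Lambda$-stopping times. Suppose that it satisfies the supermartingale inequality and that $P(S)=P(T)$ on $\{S=T\}$. Then it is given by a làdlàg $\Lambda$-measurable process $M-A-B_-$. Here $M$ is a $\Lambda$-martingale, and $A,B$ are integrable, nondecreasing and right-continuous. The process $A$ is predictable with $A_0=0$, and $B$ does not jump at $\infty$.

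**(E2)** If $P$ is $\Lambda$-measurable and of class $(D^\Lambda)$, its Snell envelope $\operatorname{ess\,sup}_{T\ge S}\mathbb E[P_T|\mathcal F^\Lambda_S]$ is such a family. The signed case reduces to the positive one by adding a martingale.

### 2.2 Notation and divided stopping times

Inequalities and suprema of vectors are componentwise. We write $|c|=\sum_i|c^i|$ and $\mathbf 1=(1,\dots,1)$, and $e_i$ for the unit vectors.

A controller may act both at an atom of $\mu$ and immediately after it. We therefore use the time set

$$\mathbb T=\{t,\ t+\ :\ t\in[0,\infty)\}\cup\{\infty\},\qquad t<t+<u\quad\text{for real }t<u.$$

Every subset of $\mathbb T$ has an infimum and a supremum, with $\inf\emptyset=\infty$. The letter $v$ denotes points of $\mathbb T$, and $t$ denotes real times. Measures such as $\mu$ charge real times only.

Functions with right limits are extended to $\mathbb T$ by these limits. They are then *right-continuous on $\mathbb T$*, meaning continuous along nonincreasing sequences $v_n\downarrow v$. A process $P$ on $\mathbb T$ is *observable* if $(P_t)$ is $\Lambda$-measurable and $(P_{t+})$ is optional.

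A map $\tau:\Omega\to\mathbb T$ is a *divided stopping time* if $\{(\omega,t):\tau(\omega)\le t\}\in\Lambda$. This is El Karoui's notion without the option to stop at $t-$. The class is stable under finite minima and countable suprema. We record three facts.

**(T1)** The début $\tau$ of an observable set $E$ is a divided stopping time. Indeed, its real part $T$ is a stopping time, and $\{t\ge\tau\}=\{t>T\}\cup\{t\in E\}$.

**(T2)** Given $\tau$ with real part $T$, put $\tau^n=T$ on $\{\tau=T\}$ and $\tau^n=T+1/n$ elsewhere. These are $\Lambda$-stopping times decreasing to $\tau$. Let $\mathcal F^\Lambda_\tau=\bigcap_n\mathcal F^\Lambda_{\tau^n}$, with conditional expectation $\mathbb E_\tau$.

Restricting $\tau$ to an event of $\mathcal F^\Lambda_\tau$, with value $\infty$ elsewhere, gives a divided stopping time, because this holds for each $\tau^n$. For observable $P$, the variable $P_\tau$ is $\mathcal F^\Lambda_\tau$-measurable, being the value at $\tau^n$ of $P\,1_{[0,T]}+P_{T+}1_{(T,\infty)}$.

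For an integrable signed random measure $\beta$, let $\Pi^\beta$ be the $\Lambda$-projection of $\beta([\cdot,\infty))$. It is làdlàg by (E1), and backward martingale convergence gives

$$\Pi^\beta_\tau=\mathbb E_\tau\big[\beta([\tau,\infty))\big].\tag{3}$$

**(T3)** An inequality between observable processes holds up to evanescence if it holds at all divided stopping times. This follows from the Meyer and optional section theorems.

### 2.3 The data of the representation problem

The state space is $D=(a,\infty)^d$ with $a\in[-\infty,\infty)$.

**Assumption 2.1.** The random measure $\mu$ on $[0,\infty)$ is optional, and $g_t(c)=h_t+\nabla f_t(c)$, where:

1. The processes $h$ and $f(c)$, $c\in D$, are progressively measurable and $\mathbb P\otimes\mu$-integrable.
2. Each $f_t$ is strictly convex and continuously differentiable, and $f_t(c)\ge\alpha(1+|c|)$ for a constant $\alpha>0$.
3. For every $a_0>a$ there are constants $\delta_0\in(0,a_0-a)$ and $K$, and a nondecreasing function $w$ with $w(0+)=0$, such that for $c,c'\ge a_0\mathbf 1$ and $|z|\le\delta_0$,

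$$|\nabla f_t(c+z)-\nabla f_t(c)|\le w(|z|)f_t(c),\qquad \partial_if_t(c)\,|c'|\le K\big(f_t(c)+f_t(c')\big).\tag{4}$$

The first inequality in (4) implies, for such $c$ and $z$,

$$f_t(c+z)\le f_t(c)+z\cdot\nabla f_t(c)+|z|w(|z|)f_t(c),\qquad|\nabla f_t(c)|\le K'f_t(c).\tag{5}$$

For the second bound, take $z=\pm\delta_0e_i$ in the first and use $f\ge0$.

**Assumption 2.2.** The process $X$ is $\Lambda$-measurable and of class $(D^\Lambda)$, with $X_\infty=0$. Moreover:

1. $\limsup_{s\uparrow t}X_s\le{}^{\mathcal P}X_t$ for $t\in(0,\infty)$, where ${}^{\mathcal P}X$ is the predictable projection.
2. $\limsup_n\mathbb E X_{S_n}\le\mathbb EX_S$ for $\Lambda$-stopping times $S_n\ge S$ with $\mu([S,S_n))\to0$ a.s.
3. $X_S=0$ for every $\Lambda$-stopping time with $\mu([S,\infty))=0$ a.s.
4. $X\le\Pi^{h\mu}$.

Conditions 1–3 are those of Bank and Besslich (2018a), imposed on each component. The first is the pathwise form of their left-upper-semicontinuity in expectation. Condition 4 keeps the associated control problem finite.

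We extend $X$ to $\mathbb T$ by letting $(X_{t+})$ be the optional projection of $(\limsup_{s\downarrow t}X_s)$.

The *horizon* is $\zeta=\sup_n\inf\{v:\Pi^\mu_v\le1/n\}$. By (3), it is the smallest divided stopping time with $\mu([\zeta,\infty))=0$. We have $X=0$ on $[\zeta,\infty]$, and $\inf_{[0,v]}\Pi^\mu>0$ for $v<\zeta$.

**Definition 2.3.** An *initial condition* $(\tau,\xi)$ consists of a divided stopping time $\tau$ and an $\mathcal F^\Lambda_\tau$-measurable $\xi$ with values in a compact subset of $D$.

A *control* from $(\tau,\xi)$ is a $\Lambda$-measurable, nondecreasing, $D$-valued process $C\ge\xi$ on the real times of $[\tau,\zeta)$, extended by right limits. No integrability is required.

A *signal* is a field $L_v(c)\in[a,\infty]^d$, observable jointly with $c\in D$, such that $L^i$ does not depend on $c^i$ and

$$\limsup_nL_{v_n}(c_n)\le L_v(c)\qquad\text{whenever }v_n\downarrow v,\ c_n\to c.$$

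### 2.4 The Main Theorem: Statement and Discussion

**Theorem 2.4.** *Under Assumptions 2.1 and 2.2 there is a signal $L$ with the following properties for every initial condition $(\tau,\xi)$.*

*(i) Up to indistinguishability, exactly one control $C=C^{\tau,\xi}$ solves*

$$C_t=\xi\vee\sup_{v\in[\tau,t]}L_v(C_v),\qquad t\in[\tau,\zeta).\tag{6}$$

*Both $f(C)$ and $g(C)$ are $\mathbb P\otimes\mu$-integrable on $[\tau,\zeta)$.*

*(ii) For each $i$, almost surely,*

$$X^i_\tau\le\mathbb E_\tau\Big[\int_{[\tau,\zeta)}g^i_t\Big(\xi\vee\sup_{v\in[\tau,t]}L_v(C^{\tau,\xi}_v)\Big)\mu(dt)\Big],\tag{7}$$

*with equality exactly on $\{\xi^i\le L^i_\tau(\xi)\}$.*

*(iii) Suppose that $a=-\infty$ and $f_t(c)/|c|\to\infty$ as $|c|\to\infty$. Then the right-hand side of (7), taken at $\xi-re_i$, decreases to $X^i_\tau$ as $r\uparrow\infty$.*

*Furthermore, let $\tilde L$ be a signal which satisfies (i) and (7) for all initial conditions, with equality at least on $\{\xi^i\le\tilde L^i_\tau(\xi)\}$. Then $\tilde L_\tau(\xi)\le L_\tau(\xi)$ a.s. for all $(\tau,\xi)$. If $\tilde L$ satisfies (ii) in full, equality holds.*

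Under the condition in (iii), which corresponds to the scalar requirement that $g$ range from $-\infty$ to $\infty$, the process $X$ and its signal thus determine each other. For $d=1$, monotone convergence turns (iii) into the familiar formula $X_\tau=\mathbb E_\tau\int g_t(\sup_{[\tau,t]}L)\,\mu(dt)$. For $d\ge2$, the theorem places no sign or smallness condition on the interaction between coordinates.

**Example 2.5.** The dependence of $L$ on the state cannot be avoided. Take $d=2$, $X=0$, $\mu$ the unit mass at time $0$, and $g(c)=(c^1+\rho c^2,\rho c^1+c^2)$ with $|\rho|<1$. Solving the one-period problem gives $L^1_0(c)=-\rho(c^2)^+$.

**Remark 2.6.** For $d=1$, Bank and Besslich need less integrability than we do, and they take the supremum over real times only. We can drop the times $t+$ in the optional, atomless case (Corollary 3.2). We do not know whether this is always possible for $d\ge2$, nor whether the theorem extends to monotone fields $g$ which are not gradients.

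## 3 Applications of the Multidimensional Representation Theorem

### 3.1 Irreversible Investment in Several Goods

For a control $C$ from $(\tau,\xi)$, put $C_{v-}=\xi\vee\sup_{[\tau,v)}C$ and define

$$\theta^i_\ell=\inf\{v\in[\tau,\zeta):C^i_v>\ell\},\qquad\int\phi\,dC^i=\int_{\xi^i}^\infty\phi_{\theta^i_\ell}1_{\{\theta^i_\ell<\zeta\}}\,d\ell.$$

The $\theta^i_\ell$ are divided stopping times, nondecreasing and right-continuous in $\ell$. The measure $dC^i$ gives mass $C^i_v-\xi^i$ to $[\tau,v]$. All our integrands are pointwise limits of step functions (for $X$, see Lemma 5.1), so the integral is linear in $C-\xi$. As in Bank and Besslich (2018b), a right jump at $t$ is rewarded with $X_{t+}$.

For real $t\in[\tau,\zeta)$ we have $\theta^i_\ell\le t$ if and only if $C^i_t>\ell$. Hence (3) and Fubini's theorem give

$$\mathbb E\int\Pi^\beta\,dC^i=\mathbb E\int_{[\tau,\zeta)}(C^i-\xi^i)\,d\beta\tag{8}$$

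for $\beta$ carried by $[0,\zeta)$, provided that the right-hand side is finite for $\beta^+$.

Consider a firm which receives $X^i$ per unit invested in good $i$ and has running costs $f_t(c)+h_t\cdot c$. For bounded controls, (8) shows that its expected net cost differs by a constant from

$$J(C)=\mathbb E\Big[\int_{[\tau,\zeta)}f_t(C_t)\,\mu(dt)+\int(\Pi^{h\mu}-X)\cdot dC\Big].\tag{9}$$

Both terms are nonnegative, so $J$ is defined for all controls. Its minimizers are called *optimal*.

For $\varepsilon>0$, consider the following rule, which uses only the observed path of $L$. Start from $t_0=\tau$ and $b_0=\xi$. Let $t_{k+1}$ be the first $v\ge t_k$ at which $L^i_v(b_k)\ge b^i_k+\varepsilon$ for some $i$. Put $b_{k+1}=b_k+\varepsilon e_i$ for the smallest such $i$. Finally, set $C^\varepsilon_t=\sup\{b_k:t_k\le t\}$.

**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold.*

*(i) $C^{\tau,\xi}$ is the greatest optimal control, and all optimal controls agree with it $\mathbb P\otimes\mu$-a.e.*

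*(ii) It is the only control which solves the Skorokhod problem*

$$C_t\ge L_t(C_t)\ \text{ for real }t\in[\tau,\zeta),\qquad\int1_{\{C^i_v>L^i_v(C_v)\}}\,dC^i_v=0\ \text{ for all }i.\tag{10}$$

*(iii) $C^\varepsilon\to C^{\tau,\xi}$ in $\mathbb P\otimes\mu$-measure as $\varepsilon\downarrow0$.*

**Corollary 3.2.** *Let $\Lambda$ be the optional σ-field, $\mu$ atomless and $\tau$ a stopping time. Then $C^{\tau,\xi}$ is right-continuous. It is the only solution of (6) with $v$ restricted to real times, and the only right-continuous solution of (10) with ordinary Stieltjes integrals.*

Parts (i) and (ii) of the theorem are proved in Section 5.3. Part (iii) and the corollary are proved in Appendix B.

**Example 3.3 (Inventory risk).** Let $\mu$ be integrable, for instance a discounted Poisson clock as in Bank and Besslich (2018b). Let $g_t(c)=A_tc$, where the progressive symmetric matrices $A_t$ have eigenvalues in a fixed compact subset of $(0,\infty)$. If $X$ satisfies Assumption 2.2 with $h\in L^2(\mathbb P\otimes\mu)$, then Assumption 2.1 holds with

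$$f_t(c)=\tfrac12c\cdot A_tc-h_t\cdot c+K(1+|h_t|^2)$$

for large $K$.

**Example 3.4 (Cobb–Douglas production).** Let $a=0$ and $\mu(dt)=e^{-rt}dt$ with $r>0$. The profit rate is $\pi_tP(c)$, where $\pi>0$ is progressive and $P(c)=\prod_i(c^i)^{\gamma_i}$ with $\gamma_i>0$ and $\gamma=\sum\gamma_i<1$. Let $X_t=-e^{-rt}p_t$ be continuous and of class $(D^\Lambda)$, with prices $p^i_t\ge p_0>0$. If $\pi^{1/(1-\gamma)}$ is $\mathbb P\otimes\mu$-integrable, the assumptions hold with $h=-rp_0\mathbf 1$ and

$$f_t(c)=rp_0|c|-\pi_tP(c)+K\big(1+\pi_t^{1/(1-\gamma)}\big).$$

Indeed, for large $K$, Young's inequality gives $f_t\ge\frac12rp_0|c|+\pi_tP+1$.

### 3.2 Reflection of a Lévy Process

Let $W$ be a $d$-dimensional Lévy process with a finite moment of order $q\ge2$. It may be degenerate or of pure jump type. Let $\Lambda$ be the optional σ-field of its augmented natural filtration.

Let $H\in C^2(\mathbb R^d)$ be strictly convex, with $H(x)\ge|x|^q/K-K$ and $|D^2H(x)|\le K(1+|x|)^{q-2}$. For $r>0$ and $p\ge0$, put

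$$u(x)=\inf_C\mathbb E\int_{[0,\infty)}e^{-rt}\big(H(x+W_t+C_t)\,dt+p\cdot dC_t\big).$$

Our assumptions hold with $h=0$, $X_t=-e^{-rt}p$, $\mu(dt)=e^{-rt}dt$ and $f_t(c)=H(c+W_t)+K'(1+|W_t|^q)$.

Since $W$ has stationary independent increments, the value field of Section 5 is $e^{-rt}u(c+W_t)$, up to a term free of $c$. Hence $u$ is differentiable. By (13) below, $L^i_t(c)=b^i(c+W_t)-W^i_t$, where

$$b^i(x)=\sup\{\ell:\ \partial_iu(x+(\ell-x^i)e_i)=-p^i\}.$$

**Corollary 3.5.** *For every $x$ there is exactly one adapted, nondecreasing, càdlàg process $C$ with $C_{0-}=0$ such that $R^x=x+W+C$ satisfies*

$$R^{x,i}_t\ge b^i(R^x_t)\ \text{ for all }t,\qquad\int1_{\{R^{x,i}_t>b^i(R^x_t)\}}\,dC^i_t=0,\qquad i=1,\dots,d.$$

*This process is optimal. Moreover,*

$$p^i+\mathbb E\int_0^\infty e^{-rt}\partial_iH(R^x_t)\,dt\ge0,$$

*with equality if and only if $x^i\le b^i(x)$.*

This follows from Theorems 2.4 and 3.1 and Corollary 3.2. The last assertion is a multidimensional counterpart of the free-boundary equation of Ferrari (2015).

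## 4 Proof of the Upper Bound for Solutions to the Representation Problem

**Normalization.** Replacing $(X,g)$ by $(X-\Pi^{h\mu},g-h)$ preserves the assumptions and all assertions. From now on, therefore,

$$h=0,\qquad g=\nabla f,\qquad X\le0.$$

**Lemma 4.1.** *Let $L$ be any signal and let $C$ solve (6), possibly with $v$ restricted to real times. Then $C$ satisfies (10). In fact, $C^i_\theta\le L^i_\theta(C_\theta)$ whenever $\theta=\theta^i_\ell<\zeta$ and $\ell\ge\xi^i$.*

*Proof.* Clearly $L_v(C_v)\le C_v$ for all $v$ which enter the supremum. For $v<\theta$ this gives $L^i_v(C_v)\le\ell$. For real $t\in[\theta,\zeta)$ we have $C^i_t>\ell$, and so

$$C^i_t\le\sup_{v\in[\theta,t]}L^i_v(C_v).$$

If $\theta$ is real, take $t=\theta$. Otherwise let $t\downarrow\theta$ and use the semicontinuity of $L$. ∎

**Proposition 4.2.** *Let $\tilde L$ be as in Theorem 2.4. Then the solution $C$ of (6) for $\tilde L$ is optimal.*

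*Proof.* Put $y=\Pi^{\beta}$ with $\beta=\nabla f(C)1_{[\tau,\zeta)}\mu$. Let $\sigma\ge\tau$ be a divided stopping time, restricted to an event on which $\sigma<\zeta$ and $C_\sigma$ is bounded. On $[\sigma,\zeta)$ the process $C$ solves (6) from $(\sigma,C_\sigma)$. Thus $y_\sigma\ge X_\sigma$. By Lemma 4.1, the $i$-th components are equal for $\sigma=\theta^i_\ell$ on $\{\ell\ge\xi^i\}$.

Let $C'$ be any control for which $f(C')$ is integrable. The second inequality in (4) allows us to apply (8), which yields

$$\mathbb E\int\nabla f(C)\cdot(C'-\xi)\,d\mu=\mathbb E\int y\cdot dC'\ge\mathbb E\int X\cdot dC',$$

with equality for $C'=C$. In that case the left-hand side is at least $\mathbb E\int(f(C)-f(\xi))\,d\mu>-\infty$, so $J(C)<\infty$. Subtracting the two relations and using convexity of $f$ gives $J(C')\ge J(C)$. ∎

**Corollary 4.3.** *A signal $L$ with properties (i) and (ii) of Theorem 2.4 satisfies the final assertions of that theorem.*

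*Proof.* By strict convexity, optimal controls agree $\mathbb P\otimes\mu$-a.e. Proposition 4.2 therefore shows that the right-hand side of (7) is the same for $L$ and $\tilde L$. Hence

$$\{\xi^i\le\tilde L^i_\tau(\xi)\}\subset\{\xi^i\le L^i_\tau(\xi)\}\quad\text{a.s.}$$

Let $\xi^i$ run through the rationals in $(a,\infty)$ to obtain $\tilde L_\tau(\xi)\le L_\tau(\xi)$. If $\tilde L$ satisfies (ii), exchange the two signals. ∎

## 5 Construction of a Solution to the Representation Problem

We define $L$ through the gradient of the value of problem (9), and then show that (6) has no solution other than the greatest optimal control.

### 5.1 A family of control problems

The four lemmas of this subsection are proved in Appendix A. They adapt known methods: the Snell envelopes of the scalar theory, the shift argument of Karatzas and Shreve (1984), and convex compactness and first-order conditions as in Bank and Riedel (2001) and Li and Žitković (2015).

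**Lemma 5.1.** *Let $\sigma\le\zeta$ be a divided stopping time, and let $k\ge0$ be progressive and $\mathbb P\otimes\mu$-integrable. There are a làdlàg $\Lambda$-measurable process $\bar X$ and integrable random measures $\beta^i\ge0$ on $[0,\sigma)$ such that, for all divided stopping times $\tau$,*

$$\bar X^i_\tau=\operatorname*{ess\,sup}_{\vartheta\ge\tau}\mathbb E_\tau\Big[X^i_{\vartheta\wedge\sigma}-\int_{[\tau,\vartheta\wedge\sigma)}k\,d\mu\Big]=\mathbb E_\tau\big[X^i_\sigma+(\beta^i-k\mu)([\tau,\sigma))\big].\tag{11}$$

*Here $\vartheta$ ranges over divided stopping times. The envelopes $X^n$ obtained for $\sigma=\zeta$ and $k=n$ satisfy $0\ge X^n\downarrow X$ on $\mathbb T$.*

Denote the measures belonging to $X^n$ by $\beta^{n,i}$. Choose weights $\epsilon_{n,i}>0$ such that

$$\nu=\mathbb P\otimes\Big(\mu+\sum_{n,i}\epsilon_{n,i}\beta^{n,i}\Big)$$

is a finite measure.

**Lemma 5.2.** *Fix an initial condition.*

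*(i) Let $C\ge\xi$ be $\Lambda$-measurable and nondecreasing, possibly with infinite values. Suppose it is the $\nu$-a.e. limit on $[\tau,\zeta)$ of controls $C^m$ with $\liminf J(C^m)<\infty$. Then $C$ is a control and $J(C)\le\liminf J(C^m)$.*

*(ii) Optimal controls exist and agree $\mathbb P\otimes\mu$-a.e. There is a greatest one, denoted by $C^*$.*

**Lemma 5.3.** *There is an observable field $V_v(c)$ with the following properties.*

*(i) For every initial condition, $V_\tau(\xi)$ is the minimal $\mathcal F^\Lambda_\tau$-conditional cost in (9), and optimal controls attain it.*

*(ii) Each $V_v$ is convex and $C^1$. As a path in $C^1_{\rm loc}(D)$, the field $V$ is right-continuous on $\mathbb T$ and has left limits on $(0,\infty]$. In particular, the gradients $Y_v=\nabla V_v$, $v\in\mathbb T$, are a.s. uniformly bounded and equicontinuous on compact sets.*

*(iii) $\alpha|c^+|\,\Pi^\mu_v\le V_v(c)\le\Pi^{f(c)\mu}_v$ and $Y_v(c)\ge X_v$.*

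Put

$$U_v(c)=V_v(c)-X_v\cdot c,\qquad Z_v=\nabla U_v=Y_v-X_v\ge0.$$

Each $U_v$ is convex and nondecreasing. Since $Z=\sup_n(Y-X^n)$, the field $Z$ is lower semicontinuous along $v_n\downarrow v$, $c_n\to c$.

**Lemma 5.4.** *Let $C$ be optimal from $(\tau,\xi)$, and put $y=\Pi^\beta$ with $\beta=\nabla f(C)1_{[\tau,\zeta)}\mu$. Then $y_\tau=Y_\tau(\xi)$, and $y=Y(C)$ on $[\tau,\zeta)$. Moreover, almost surely,*

$$Z^i_\theta(C_\theta)=0\qquad\text{for all }i\text{ and all }\ell\ge\xi^i\text{ with }\theta=\theta^i_\ell<\zeta.\tag{12}$$

### 5.2 Construction of the solution

With $\sup\emptyset=a$, define

$$L^i_v(c)=\sup\{\ell>a:\ Z^i_v(c+(\ell-c^i)e_i)=0\}.\tag{13}$$

The function $Z^i_v$ is nonnegative, continuous and nondecreasing in $c^i$. Therefore

$$c^i\le L^i_v(c)\iff Z^i_v(c)=0.\tag{14}$$

Together with the semicontinuity of $Z$, this shows that $L$ is a signal.

If $x\ge c$ and $U_v(x)\le U_v(c)$, then the nondecreasing function $U_v$ is constant on the box between $c$ and $x$. Looking at the edges which start at $c$, we obtain

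$$x\ge c,\quad U_v(x)\le U_v(c)\quad\Longrightarrow\quad x\le c\vee L_v(c).\tag{15}$$

**Lemma 5.5.** *The greatest optimal control $C^*$ solves (6).*

*Proof.* If $\xi^i\le\ell<C^{*,i}_t$, then $\theta=\theta^i_\ell\le t$. By (12) and (14), $L^i_\theta(C^*_\theta)\ge C^{*,i}_\theta\ge\ell$. This proves "$\le$" in (6).

For the converse, fix $\varepsilon>0$ and let $\sigma$ be the début of

$$\{v\in[\tau,\zeta):Z^i_v(C^*_v+\varepsilon e_i)=0\}.$$

By semicontinuity, $\sigma$ belongs to this set when $\sigma<\zeta$, and then $U_\sigma(C^*_\sigma+\varepsilon e_i)=U_\sigma(C^*_\sigma)$. On the event $\{\sigma<\zeta,\ |C^*_\sigma|\le n\}$ we may thus buy $\varepsilon e_i$ more at $\sigma$ and continue optimally, at no extra cost. The resulting control is optimal and exceeds $C^*$ at $\sigma$. So this event is null for every $n$ and $\varepsilon$, and $L_v(C^*_v)\le C^*_v$ on $[\tau,\zeta)$. ∎

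### 5.3 Verification of the solution

Fix $a_0>a$. For $N\in\mathbb N$ let

$$Q_N=\{c\ge a_0\mathbf 1:|c-a_0\mathbf 1|\le N\},$$

and let $F_N$ be its face $\{|c-a_0\mathbf 1|=N\}$. The amount by which a state falls short of its thresholds is

$$\Gamma_v(c)=|(L_v(c)-c)^+|.$$

The next result is the key estimate.

**Proposition 5.6 (The cost of waiting).** *Fix $N$. For the integers $M>N$ there are divided stopping times $\sigma_M\le\zeta$ and integrable random measures $m_M$ such that:*

*(i) Almost surely, each $v<\zeta$ satisfies $v<\sigma_M$ for all large $M$. Moreover, $|Y_v|\le M$ on $Q_N$ for $v<\sigma_M$.*

*(ii) If $\tau\le\sigma$ are divided stopping times with $[\tau,\sigma)\subset[0,\sigma_M)$, and $\eta\in Q_N$ is $\mathcal F^\Lambda_\tau$-measurable, then*

$$\mathcal W(\tau,\sigma):=\mathbb E\Big[\int_{[\tau,\sigma)}f(\eta)\,d\mu+V_\sigma(\eta)-V_\tau(\eta)\Big]\le\mathbb E\int_{[\tau,\sigma)}\big(\Gamma_t(\eta)\wedge M\big)\,m_M(dt).\tag{16}$$

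*Proof.* **Step 1: A partition of time.** Let $\varrho_M$ be the first $v$ at which

$$\min_{F_M}V_v\le1+\max_{Q_N}V_v\qquad\text{or}\qquad\max_{Q_N}|Y_v|\ge M.$$

Since $V_\zeta=0$, we have $\varrho_M\le\zeta$. By Lemma 5.3, and because $\inf_{[0,v]}\Pi^\mu>0$, each $v<\zeta$ satisfies $v<\varrho_M$ for large $M$. Put $s_0=0$ and

$$s_{j+1}=\varrho_M\wedge\inf\Big\{v\ge s_j:\max_{Q_M}|Y_v-Y_{s_j}|\ge\tfrac1{2M}\Big\}.$$

Right-continuity gives $s_{j+1}>s_j$ on $\{s_j<\varrho_M\}$. The existence of left limits then gives $s_j=\varrho_M$ eventually. Choose $j_M$ with $\mathbb P(s_{j_M}\ne\varrho_M)\le2^{-M}$ and set $\sigma_M=s_{j_M}$. The Borel–Cantelli lemma yields (i).

Both sides of (16) are additive in the interval. It thus suffices to find, for each $j<j_M$, a measure $m$ for which (16) holds whenever $[\tau,\sigma)\subset I:=[s_j,s_{j+1})$. The sum of these measures serves as $m_M$.

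**Step 2: A pathwise inequality.** Let $C$ be optimal from $(\tau,\eta)$. Fix a path which satisfies (12), and a time $t\in[\tau,\zeta)$. For $0\le r<|C_t-\eta|$ put

$$v(r)=\inf\{v\ge\tau:|C_v-\eta|>r\}\le t.$$

Let $\gamma(r)$ be the point of the segment from $C_{v(r)-}$ to $C_{v(r)}$ with $|\gamma(r)-\eta|=r$. This defines a nondecreasing 1-Lipschitz curve from $\eta$ to $C_t$. We claim that

$$(\gamma^i)'(r)>0\quad\Longrightarrow\quad Z^i_{v(r)}(\gamma(r))=0.\tag{17}$$

Write $v=v(r)$. Since $\gamma^i$ increases strictly to the right of $r$, we have $v=\theta^i_\ell$ for $\ell=\gamma^i(r)$. If $C_{v-}=C_v$, the claim is (12).

Otherwise, (12) applies to every component which jumps at $v$, so $Z_v(C_v)\cdot(C_v-C_{v-})=0$. Convexity gives $U_v(C_v)\le U_v(C_{v-})$. Hence $U_v$ is constant on the segment. Since $Z\ge0$, each jumping component of $Z_v$ vanishes along it. If $\gamma(r)\ne C_v$, then component $i$ is one of those which jump. If $\gamma(r)=C_v$, we use (12) again. This proves (17).

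Now let $\varphi\in C^1$ satisfy $\nabla\varphi\le Z_v+\varepsilon\mathbf 1$ on $Q_M$ for all $v\in[\tau,t]$. Integrating along $\gamma$ and using (17), we find

$$\varphi(\gamma(r))\le\varphi(\eta)+\varepsilon r\qquad\text{as long as }\gamma(r)\in Q_M.\tag{18}$$

**Step 3: Optimal controls are confined.** Suppose that $\eta\in Q_N$ and $\tau,t\in I$. On $Q_M$ we have, because $X\le0$,

$$Y_\tau\le Y_v+\tfrac1M\mathbf 1\le Z_v+\tfrac1M\mathbf 1,\qquad v\in[\tau,t].$$

Thus (18), with $\varphi=V_\tau$, gives $V_\tau(\gamma(r))\le V_\tau(\eta)+1$ while $\gamma(r)\in Q_M$. Since $\tau<\varrho_M$, the curve cannot reach $F_M$. So an optimal control started in $Q_N$ during $I$ remains in $Q_M$ for the rest of $I$.

**Step 4: An envelope between $X$ and $Y$.** The process $k_t=\max_{Q_M}|\nabla f_t|$ is integrable, by (5) and the convexity of $f$. Let $\bar X$ and $\beta^i$ be given by Lemma 5.1 for this $k$ and the terminal time $s_{j+1}$. Put

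$$m=\sum_i\beta^i.$$

By (11), $X\le\bar X$ on $I$. We claim that for every initial condition $(\vartheta,\eta)$ with $\eta\in Q_N$,

$$\bar X_\vartheta\le Y_\vartheta(\eta)\qquad\text{on }\{s_j\le\vartheta\le s_{j+1}\}.\tag{19}$$

Take an optimal control from $(\vartheta,\eta)$, and let $y$ be as in Lemma 5.4. We have $y\ge X$ from $\vartheta$ on. By Step 3, for $\vartheta'\ge\vartheta$ and on the event in (19),

$$Y^i_\vartheta(\eta)=y^i_\vartheta\ge\mathbb E_\vartheta\Big[X^i_{\vartheta'\wedge s_{j+1}}-\int_{[\vartheta,\vartheta'\wedge s_{j+1})}k\,d\mu\Big].$$

The essential supremum over $\vartheta'$ gives (19).

**Step 5: A first bound.** Let $[\tau,\sigma)\subset I$ and let $C$ be optimal from $(\tau,\eta)$. By Lemma 5.3(i),

$$\mathbb EV_\tau(\eta)\ge\mathbb E\Big[\int_{[\tau,\sigma)}f(C)\,d\mu-\int_{[\tau,\sigma)}X\cdot dC+V_\sigma(C_{\sigma-})\Big].$$

Convexity and (19) give $V_\sigma(C_{\sigma-})-V_\sigma(\eta)\ge\bar X_\sigma\cdot(C_{\sigma-}-\eta)$. Also $f(\eta)-f(C)\le k|C-\eta|$ by Step 3. Hence

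$$\mathcal W(\tau,\sigma)\le\mathbb E\Big[\int_{[\tau,\sigma)}k|C-\eta|\,d\mu+\int_{[\tau,\sigma)}(\bar X_v-\bar X_\sigma)\cdot dC_v\Big].$$

Apply (11) at the times $\theta^i_\ell\wedge\sigma$ and $\sigma$, and integrate over $\ell$. The second integral then has expectation

$$\sum_i\mathbb E\int_{[\tau,\sigma)}(C^i-\eta^i)\,d(\beta^i-k\mu).$$

The terms with $k$ cancel, and we obtain

$$\mathcal W(\tau,\sigma)\le\mathbb E\int_{[\tau,\sigma)}|C_t-\eta|\,m(dt).\tag{20}$$

The measure $m$ does not depend on $\tau$, $\sigma$ or $\eta$.

**Step 6: Frequent restarts.** Fix $n$. Put $\tau_0=\tau$ and

$$\tau_{l+1}=\sigma\wedge\inf\Big\{v\ge\tau_l:\max_{Q_M}|Y_v-Y_{\tau_l}|+|X^n_v-X^n_{\tau_l}|\ge\tfrac1{2n}\Big\}.$$

As in Step 1, $\tau_l=\sigma$ eventually. On $[\tau_l,\tau_{l+1})$ let $\hat C^n$ be an optimal control from $(\tau_l,\eta)$. Sum (20) over these intervals. The variables $V_{\tau_l}(\eta)$ are uniformly integrable by Lemma 5.3(iii), so

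$$\mathcal W(\tau,\sigma)\le\mathbb E\int_{[\tau,\sigma)}|\hat C^n_t-\eta|\,m(dt).\tag{21}$$

For $\tau_l\le v\le t<\tau_{l+1}$ we have on $Q_M$

$$Y_t-X^n_t\le Y_v-X^n_v+\tfrac1n\mathbf 1\le Z_v+\tfrac1n\mathbf 1.$$

So (18) applies to $\varphi(x)=V_t(x)-X^n_t\cdot x$ and yields

$$V_t(\hat C^n_t)-V_t(\eta)-X^n_t\cdot(\hat C^n_t-\eta)\le M/n,\qquad t\in[\tau,\sigma).$$

The points $\hat C^n_t\ge\eta$ lie in $Q_M$, and $X^n_t\to X_t$. Every limit point $x$ of $(\hat C^n_t)_n$ therefore satisfies $U_t(x)\le U_t(\eta)$. By (15),

$$\limsup_n|\hat C^n_t-\eta|\le\Gamma_t(\eta)\wedge M.$$

The integrands in (21) are bounded by $M$, so Fatou's lemma gives (16). ∎

Next we bound the loss of a piecewise constant policy.

**Lemma 5.7.** *Let $\xi\in Q_N$ and $[\tau,\sigma)\subset[0,\sigma_M)$. Let $B$ be a control from $(\tau,\xi)$ which, on $[\tau,\sigma)$, is a $Q_N$-valued step process with a bounded number of jumps. Suppose that it continues optimally from $(\sigma,B_{\sigma-})$. Then*

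$$J(B)-\mathbb EV_\tau(\xi)\le\mathbb E\Big[\int_{[\tau,\sigma)}Z_v(B_v)\cdot dB_v+\int_{[\tau,\sigma)}\big(\Gamma_t(B_t)\wedge M\big)\,m_M(dt)\Big].\tag{22}$$

*Proof.* We have

$$J(B)=\mathbb E\Big[\int_{[\tau,\sigma)}f(B)\,d\mu-\int_{[\tau,\sigma)}X\cdot dB+V_\sigma(B_{\sigma-})\Big].$$

Split $V_\sigma(B_{\sigma-})-V_\tau(\xi)$ into its increments over the intervals on which $B$ is constant and its increments at the jumps of $B$. Apply (16) on each interval. At a jump, convexity gives

$$V_v(B_v)-V_v(B_{v-})-X_v\cdot(B_v-B_{v-})\le Z_v(B_v)\cdot(B_v-B_{v-}).$$

Adding these estimates proves (22). ∎

**Proposition 5.8.** *A control $C$ which satisfies (10) is equal to $C^*$.*

*Proof.* By (10) and (14), $C$ satisfies (12) for almost all levels $\ell$. Since $\theta^i_\ell$ is right-continuous in $\ell$ and $Z$ is lower semicontinuous from the right, (12) holds for all levels.

**Step 1: $C$ is optimal.** Choose $a_0$ and $N$ with $\xi\in Q_N$, and let $M>N$. Put

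$$\sigma=\tau\vee\big(\sigma_M\wedge\inf\{v\in[\tau,\zeta):C_v\notin Q_N\}\big).$$

For $\delta>0$ and real $t\in[\tau,\sigma)$ define

$$B^{\delta,i}_t=\xi^i+\delta\cdot\#\{j\ge1:\xi^i+j\delta<C^i_t\},$$

and continue optimally from $(\sigma,B^\delta_{\sigma-})$. Then $C-\delta\mathbf 1\le B^\delta\le C$ on $[\tau,\sigma)$.

Before $\sigma$, the component $B^{\delta,i}$ jumps only at times $\theta^i_\ell$, where $Z^i(C)=0$. So the first integral in (22) is at most

$$N\sup\big\{|Y_v(c)-Y_v(c')|:\ v<\sigma_M,\ c,c'\in Q_N,\ |c-c'|\le d\delta\big\}.$$

This is bounded by $2MN$ and tends to zero with $\delta$, by equicontinuity. For the second integral, upper semicontinuity of $L_t$ and (10) give

$$\limsup_{\delta\downarrow0}\Gamma_t(B^\delta_t)\le\Gamma_t(C_t)=0.$$

Dominated convergence now shows that $J(B^\delta)\to\mathbb EV_\tau(\xi)$.

For each large $N$, choose $M$ with $\nu([\sigma_M,\zeta))\le2^{-N}$. Then choose $\delta\le1/N$ with $J(B^\delta)\le\mathbb EV_\tau(\xi)+1/N$. As $N\to\infty$, these controls converge to $C$ $\nu$-a.e. on $[\tau,\zeta)$. By Lemma 5.2(i), $C$ is optimal.

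**Step 2: $C$ is the greatest optimal control.** We now know that $C\le C^*$, with equality $\mathbb P\otimes\mu$-a.e. In particular, both controls have the same process $y$ in Lemma 5.4.

Let $T$ be a $\Lambda$-stopping time whose graph lies in $[\tau,\zeta)$. For rational $\ell$, let $\theta=\theta^i_\ell$ be the passage time of $C$. On $\{C^i_T<\ell<C^{*,i}_T\}$ the two controls differ throughout $[T,\theta\wedge\zeta)$, so $\mu([T,\theta))=0$. On this event, (12) and (11) give

$$y^i_T=\mathbb E_T[y^i_\theta]=\mathbb E_T[X^i_\theta]\le X^{n,i}_T\qquad\text{for all }n.$$

Hence $Z^i_T(C^*_T)=y^i_T-X^i_T=0$ wherever $C^i_T<C^{*,i}_T$. Convexity yields $U_T(C^*_T)\le U_T(C_T)$. By (15) and (10),

$$C^*_T\le C_T\vee L_T(C_T)=C_T.$$

The section theorem completes the proof. ∎

**Proof of Theorem 2.4 and of Theorem 3.1(i), (ii).** By Lemma 5.5, $C^*$ solves (6). By Lemma 4.1 and Proposition 5.8, it is the only solution of (6) and of (10). Integrability follows from $J(C^*)<\infty$ and (5). This proves Theorem 2.4(i) and the two parts of Theorem 3.1.

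By Lemma 5.4, the right-hand side of (7) is $Y^i_\tau(\xi)$. So Theorem 2.4(ii) follows from $Z\ge0$ and (14). The final assertions are Corollary 4.3.

It remains to prove (iii). By convexity, $Y^i_\tau(\xi-re_i)$ decreases to a limit $\bar y\ge X^i_\tau$, and $V_\tau(\xi-re_i)/r\to-\bar y$. Fix $n$, and let $E_s$ be the set of times at which $f_t(c)\ge n|c|$ for all $|c|\ge s$. Then

$$f_t(c)\ge n1_{E_s}(t)\,(-s-c^i)^+.$$

For large $r$, the cost of any control from $(\tau,\xi-re_i)$ is therefore at least

$$\int_{\xi^i-r}^{-s}\Big(n\mu([\tau,\theta^i_\ell)\cap E_s)-X^i_{\theta^i_\ell}\Big)\,d\ell.$$

By (11), the integrand has conditional expectation at least $-X^{n,i}_\tau-n\mathbb E_\tau[\mu(E_s^c)]$. Dividing by $r$ and letting $r\to\infty$ gives

$$\bar y\le X^{n,i}_\tau+n\mathbb E_\tau[\mu(E_s^c)].$$

Let $s\to\infty$ and then $n\to\infty$. ∎

## Appendix A: Proofs for the Results in Section 5.1

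### A.1 Proof of Lemma 5.1

We treat one component and omit its index. Fatou's lemma shows that $X_\sigma$ is integrable. So the process

$$P_t=X_{t\wedge\sigma}-\int_{[0,t\wedge\sigma)}k\,d\mu,\qquad t\in[0,\infty],$$

is $\Lambda$-measurable, nonpositive and of class $(D^\Lambda)$.

It satisfies $\limsup_{s\uparrow t}P_s\le{}^{\mathcal P}P_t$ on $(0,\infty]$. Up to the real part of $\sigma$, this follows from Assumption 2.2 and from $X\le0=X_\infty$. Afterwards $P$ is constant.

Let $\bar P=M-A-B_-$ be the Snell envelope of $P$. Let $S>0$ be a predictable time, possibly infinite, announced by predictable times $S_n$. For a $\Lambda$-stopping time $R\ge S_n$ we have $\{R<S\}\in\mathcal F_{S-}$. Thus

$$\mathbb EP_R=\mathbb EP_{R\vee S}+\mathbb E\big[(P_R-P_S)1_{\{R<S\}}\big]\le\mathbb E\bar P_S+\mathbb E\Big(\sup_{[S_n,S)}P-{}^{\mathcal P}P_S\Big)^+.$$

The last term tends to zero by dominated convergence. Hence $\mathbb E\Delta A_S=\lim_n\mathbb E[\bar P_{S_n}-\bar P_S]=0$, and $A$ is continuous on $[0,\infty]$.

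With $\beta=dA+dB$ we obtain $\bar P_\tau=\mathbb E_\tau[P_\infty+\beta([\tau,\infty))]$. Since $\bar P_\sigma=P_\infty$, the measure $\beta$ is carried by $[0,\sigma)$. So

$$\bar X=\bar P+\int_{[0,\cdot\wedge\sigma)}k\,d\mu$$

equals the last expression in (11). It dominates the essential supremum in (11) because $\bar P\ge P$ on $\mathbb T$. Equality holds at $\Lambda$-stopping times by definition, and at general $\tau$ by passing to the limit along $\tau^n$.

The envelopes $X^n$ decrease, and $X\le X^n\le0$. Given any $\Lambda$-stopping times $S_n$, choose $\Lambda$-stopping times $R_n\ge S_n$ with

$$\mathbb EX^n_{S_n}\le\mathbb E\big[X_{R_n}-n\mu([S_n,R_n))\big]+1/n.$$

Since $X$ is of class $(D^\Lambda)$, we get $\mathbb E\mu([S_n,R_n))=O(1/n)$. We pass to a subsequence along which $\mu([S_n,R_n))\to0$ a.s.

For $S_n=S$, Assumption 2.2(2) gives $\lim_n\mathbb EX^n_S\le\mathbb EX_S$.

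For a stopping time $T$, take $S_n=T+\delta_n$, where $\delta_n\downarrow0$ is chosen so that $\mathbb EX^n_{T+}\le\mathbb EX^n_{S_n}+1/n$. Put $S=T+\varepsilon$. Then

$$X_{R_n}=X_{R_n\wedge S}+X_{R_n\vee S}-X_S,\qquad\mu([S,R_n\vee S))\to0.$$

The same assumption therefore gives $\lim_n\mathbb EX^n_{T+}\le\mathbb E\sup_{t\in(T,T+\varepsilon]}X_t$, with the supremum read as $0$ on $\{T=\infty\}$. As $\varepsilon\downarrow0$, the right-hand side tends to $\mathbb EX_{T+}$. By (T3), $X^n\downarrow X$. ∎

### A.2 Proof of Lemma 5.2

(i) Fatou's lemma and $f\ge\alpha|c|$ show that $C$ is finite $\mathbb P\otimes\mu$-a.e. So $\mu$ has no mass from the début of $\{|C|=\infty\}$ onwards. This début is therefore at least $\zeta$, and $C$ is a control.

Fatou's lemma also gives lower semicontinuity of the running cost. For the other term, monotone convergence and (8) give

$$-\mathbb E\int X^i\,dC^i=\sup_{n,N}\ \mathbb E\int_{[\tau,\zeta)}(C^i\wedge N-\xi^i)\,d(n\mu-\beta^{n,i}),$$

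where $N$ ranges over upper bounds for $\xi^i$. Each term on the right is continuous under $\nu$-a.e. convergence.

(ii) Every sequence of nonnegative measurable functions on a finite measure space has forward convex combinations which converge a.e. in $[0,\infty]$ (Delbaen and Schachermayer, 1994, Lemma A1.1). Apply this to a minimizing sequence and the measure $\nu$. The pointwise lower limit of the convex combinations is optimal, by (i) and the convexity of $J$. Strict convexity gives uniqueness $\mathbb P\otimes\mu$-a.e.

If $C$ and $C'$ are optimal, then $C\vee C'$ and $C\wedge C'$ have the same running cost as $C$, and their sum is $C+C'$. So both are optimal. By (i), increasing limits of optimal controls are optimal too. Hence, for any countable family of random times, some optimal control attains the essential supremum of all optimal controls at each of these times.

Let $\bar C$ do so for the rational times. By monotonicity, an optimal control can exceed $\bar C$ only at the right jumps of $\bar C$ or at the real part of $\zeta$. Add these countably many random times to the rationals and repeat the construction. The result is $C^*$. ∎

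### A.3 Proof of Lemma 5.3

Controls can be pasted on events of $\mathcal F^\Lambda_\tau$. So an optimal control also minimizes the conditional cost. Denote the minimum by $\mathcal V(\tau,\xi)$. It is convex in $\xi$, and $\mathcal V(S,c)=\mathcal V(T,c)$ on $\{S=T\}$. It obeys the two bounds for $V$ in (iii), because $f(C)\ge\alpha|c^+|$ and because the controller may do nothing.

Shifting a control and its initial value by $z$ leaves $dC$ unchanged. Thus (5) gives, for $\xi\ge a_0\mathbf 1$ and $|z|\le\delta_0$,

$$\begin{aligned}\mathcal V(\tau,\xi+z)&\le(1+K''|z|)\,\mathcal V(\tau,\xi),\\ \mathcal V(\tau,\xi+z)+\mathcal V(\tau,\xi-z)&\le2\big(1+|z|w(|z|)\big)\mathcal V(\tau,\xi).\end{aligned}\tag{23}$$

Since the controller may wait, the family $\Pi^{f(c)\mu}_S-\mathcal V(S,c)$ satisfies the hypotheses of (E1). For rational $c$ we obtain làdlàg processes $V(c)$ with $V_S(c)=\mathcal V(S,c)$.

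By the section theorem, convexity, the bounds and (23) hold at all times simultaneously for rational arguments. They pass to the left and right limits. Hence $V_t$, $V_{t-}$ and $V_{t+}$ extend to convex functions on $D$, which are differentiable by (23).

If differentiable convex functions converge on a dense set to a differentiable convex function, they converge in $C^1_{\rm loc}$ (Rockafellar, 1970, Theorems 10.8 and 25.7). A path on $[0,\infty]$ with one-sided limits has relatively compact range. This proves (ii).

Approximating $\xi$ by simple variables and using (23) gives (i) at $\Lambda$-stopping times. The option to buy at once gives $V_S(c)\le V_S(c+\varepsilon e_i)-\varepsilon X^i_S$. Thus $Y\ge X$ at real times, and then at the times $t+$ by taking right limits. This proves (iii).

Finally, let $\tau$ be a divided stopping time. Waiting until $\tau^n$ and letting $n\to\infty$ shows $\mathcal V(\tau,\xi)\le V_\tau(\xi)$. Conversely, on $\{\tau<\zeta\}$ the conditional cost of any control $C$ is at least

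$$-X_\tau\cdot(C_\tau-\xi)+\mathbb E_\tau\big[V_{\tau^n}(C_{\tau^n})1_{\{\tau^n<\zeta\}}\big].$$

Here (i) is used at $\tau^n$, on the events where $C_{\tau^n}$ is bounded. By Fatou's lemma, the cost is at least $-X_\tau\cdot(C_\tau-\xi)+V_\tau(C_\tau)$. This dominates $V_\tau(\xi)$ because $Y_\tau\ge X_\tau$. On $\{\tau\ge\zeta\}$ both values vanish. ∎

### A.4 Proof of Lemma 5.4

Shifting $C$ and using (5) gives, for small $z$,

$$V_\tau(\xi+z)\le V_\tau(\xi)+z\cdot y_\tau+|z|w(|z|)V_\tau(\xi).$$

Hence $Y_\tau(\xi)=y_\tau$.

For a divided stopping time $\sigma\ge\tau$, the control $C$ is optimal from $(\sigma,C_\sigma)$ on each event $\{\sigma<\zeta,\ |C_\sigma|\le n\}$. Otherwise pasting would improve it. By (T3), $y=Y(C)\ge X$ on $[\tau,\zeta)$.

For an upper bound $N$ of $\xi^i$ and $\lambda\in(0,1)$, the process $C-\lambda(C^i\wedge N-\xi^i)e_i$ is a control. By (5) we may differentiate its cost at $\lambda=0$. Optimality and (8) give

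$$\mathbb E\int(y^i-X^i)\,d(C^i\wedge N)\le0.$$

So (12) holds for almost all $\ell$. It extends to all $\ell$ by the right-continuity of $\theta^i_\ell$ and the semicontinuity of $Z$. ∎

## Appendix B: Proofs of Theorem 3.1(iii) and Corollary 3.2

*Proof of Theorem 3.1(iii).* We first note that $J(B^n)\to J(C^*)$ implies $B^n\to C^*$ in $\mathbb P\otimes\mu$-measure. Indeed,

$$\mathbb E\int\Big(f(B^n)+f(C^*)-2f\big(\tfrac12(B^n+C^*)\big)\Big)d\mu\le J(B^n)-J(C^*).$$

As a function of $B^n_t$, the integrand is continuous, positive away from $C^*_t$, and nondecreasing along rays from $C^*_t$.

Choose $a_0$ and $N$ with $\xi\in Q_N$, and let $M>N$. Let $b_n$ be the first point of the rule outside $Q_N$, and put $\sigma=\tau\vee(\sigma_M\wedge t_n)$. Let $B^\varepsilon$ equal $C^\varepsilon$ on $[\tau,\sigma)$ and continue optimally.

By (14), each step of the rule leaves $U$ unchanged at the time it is taken. This has two consequences. First, $Z_v(B^\varepsilon_v)\cdot(B^\varepsilon_v-B^\varepsilon_{v-})=0$ on $[\tau,\sigma)$. Second, on $\{\sigma=t_n<\zeta\}$ we may choose the optimal continuation to be at least $b_n$. With this choice, $B^\varepsilon_t=C^\varepsilon_t$ whenever $t<\sigma_M$ and $B^\varepsilon_t\in Q_N$.

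By construction, $\Gamma_t(B^\varepsilon_t)\le d\varepsilon$ on $[\tau,\sigma)$. Lemma 5.7 gives

$$J(B^\varepsilon)-J(C^*)\le d\varepsilon\,\mathbb E\,m_M([0,\infty)),$$

so $B^\varepsilon\to C^*$ in measure. Consequently, for each $\kappa>0$,

$$\limsup_{\varepsilon\downarrow0}\,(\mathbb P\otimes\mu)(|C^\varepsilon-C^*|>\kappa)\le(\mathbb P\otimes\mu)([\sigma_M,\zeta))+(\mathbb P\otimes\mu)(C^*\notin Q_{N-1}).$$

Let $M\to\infty$ and then $N\to\infty$. ∎

*Proof of Corollary 3.2.* Here $\Pi^\mu$ and $y$ are right-continuous in the usual sense, so $\zeta$ is an ordinary stopping time. By (11), $X^n_{t+}\le X^n_t$, and hence $X_{t+}\le X_t$.

The control $t\mapsto C^*_{t+}$ has the same running cost as $C^*$ and moves purchases only from $t+$ to $t$. It is therefore optimal. Since $C^*$ is the greatest optimal control, $C^*$ is right-continuous.

If $\theta^i_\ell=s+$, then (12) gives

$$y^i_s=y^i_{s+}=X^i_{s+}\le X^i_s\le y^i_s.$$

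So $Z^i(C^*)$ vanishes at the real part of every passage time. It follows, as in Lemma 5.5, that $C^*$ solves both problems in real time.

Conversely, a solution of (6) in real time satisfies (10) by Lemma 4.1. For a right-continuous control $C$, the measure $dC$ has no atoms at the times $t+$. Moreover, $Z_{t+}=Z_t$ outside a countable set, because $V$ and the $X^n$ are làdlàg. So the Stieltjes form of (10) implies (10). Proposition 5.8 gives uniqueness in both cases. ∎
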